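\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{constr}[thm]{Construction}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\lk}{lk}

\title[Closed formulas for Sato's maps]{Closed formulas for Sato's maps and a two-dimensional construction of the Birman--Craggs maps}
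\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for Sato's homomorphisms on the level 2 congruence subgroup of the mapping class group. Its only input is the image of one loop, written as a word in the fundamental group of the surface. It needs neither a factorisation into Dehn twists nor a surgery diagram. The same function on words computes the Rochlin invariant of a spin mapping torus from any factorisation of the monodromy into nonseparating twists. This gives a construction of the Birman--Craggs maps in which both the definition and the proof of well-definedness take place on the surface. Finally, we determine which sums of Birman--Craggs maps can be computed in a finite quotient of the mapping class group, and deduce that each Birman--Craggs map is nonzero on every term of the Johnson filtration.
\end{abstract}

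\maketitle

\section{Introduction}

\subsection*{Background}
Let $\Sigma=\Sigma_{g,1}$ be a compact oriented surface of genus $g\geq1$ with one boundary component, and let $\Mod_{g,1}$ be its mapping class group. The \textit{Torelli group} $\I_{g,1}$ consists of the classes acting trivially on $H_1(\Sigma;\Z)$, and the \textit{level 2 subgroup} $\Mod_{g,1}[2]$ consists of those acting trivially on $H_1(\Sigma;\Z/2)$. The Rochlin invariant enters into the abelianizations of both groups.

Let $\Q$ be the set of spin structures on $\Sigma$, viewed as quadratic forms on $H_1(\Sigma;\Z/2)$. If $f\in\Mod_{g,1}$ fixes $q\in\Q$, then the closed mapping torus $M_f$ has a preferred spin structure extending $q$. We write $R(f,q)\in\Z/16$ for its Rochlin invariant; see Section \ref{overview}. For $x\in H^1(\Sigma;\Z/2)$, \textit{Sato's map} is
\[
\beta_{q,x}:\Mod_{g,1}[2]\to\Z/8,\qquad \beta_{q,x}(f)=\bigl(R(f,q)-R(f,q+x)\bigr)/2 .
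\]
Sato proved that these maps are homomorphisms, and that they detect the abelianization of $\Mod_{g,1}[2]$ when $g\geq3$ \cite{sato}. On the Torelli group there are the \textit{Birman--Craggs maps} $\mu_q:\I_{g,1}\to\Z/2$ \cite{bc,bcj}, by which we mean the values at $q\in\Q$ of the Birman--Craggs--Johnson homomorphism. They detect the torsion in the abelianization of $\I_{g,1}$ for $g\geq 3$ \cite{johnsonab}. See \cite{lewis2} for recent work on the image of Sato's maps, and \cite{bmp} for the kernel of the Birman--Craggs maps.

The main theorem of Lewis \cite{lewis} evaluates $\beta_{q,x}(f)$ by surgery. One factors $f$ into squares of Dehn twists, draws a framed link for $M_f$, and computes linking numbers and Arf invariants of two characteristic sublinks. Following Johnson \cite[p.~177]{survey}, Lewis asks whether the Birman--Craggs maps have a two-dimensional description. He also asks for a closed formula for a signature $\alpha_\iota$ which compares mapping tori with Heegaard splittings. We remove the factorisation and the link from his theorem, and answer both questions.

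\subsection*{Outline and main results}
Let $\pi=\pi_1(\Sigma,*)$ with $*\in\partial\Sigma$. We use the free generators $a_1,b_1,\dots,a_g,b_g$ described in Section \ref{overview}. They satisfy $a_j\cdot b_j=1$, and the boundary word is $\prod_j a_jb_j^{-1}a_j^{-1}b_j$. For $\gamma\in\pi$, let $\gamma^*\in H^1(\Sigma;\Z/2)$ be the class $v\mapsto\gamma\cdot v$. Given $q\in\Q$, regard $\bar a_j=q(a_j)$ and $\bar b_j=q(b_j)$ as integers in $\{0,1\}$, put $\kappa_j=\sum_{i<j}\bar a_i\bar b_i$, and define elements of $\Z/16$ by
\begin{equation}\label{udef}
\begin{aligned}
u(a_j,q)&=4\bar a_j(1-\bar b_j)+8\bar a_j\kappa_j, &\qquad u(b_j,q)&=2\bar b_j+8\bar b_j\kappa_j,\\
u(a_j^{-1},q)&=-4\bar a_j\bar b_j+8\bar a_j\kappa_j, & u(b_j^{-1},q)&=-2\bar b_j+8\bar b_j\kappa_j .
\end{aligned}
\end{equation}
For a word $\gamma=\xi_1\cdots\xi_n$ in the letters $a_j^{\pm1},b_j^{\pm1}$, set
\begin{equation}\label{psidef}
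\Psi_q(\gamma)=\sum_{k=1}^n u(\xi_k,\;q+\xi_{k+1}^*+\dots+\xi_n^*)-\sum_{k<l}\xi_k\cdot\xi_l \pmod{16}.
\end{equation}
This depends only on $\gamma\in\pi$, and can be computed in a single pass through the word. Our first result is:

\begin{mainthm}\label{A}
Let $g\geq1$, let $q\in\Q$, let $\gamma\in\pi$, and put $x=\gamma^*$. If $f\in\Mod_{g,1}$ fixes $q$ and $q+x$, then
\[
R(f,q)-R(f,q+x)=\Psi_q(f(\gamma))-\Psi_q(\gamma)\pmod{16}.
\]
In particular, for all $f\in\Mod_{g,1}[2]$,
\[
\beta_{q,x}(f)=\bigl(\Psi_q(f(\gamma))-\Psi_q(\gamma)\bigr)/2\pmod 8 .
\]
\end{mainthm}

Thus the whole abelianization of $\Mod_{g,1}[2]$, for $g\geq3$, can be read off from the action on $\pi$, in the manner of the Johnson homomorphism. For example, $t_{a_1}^2(b_1)=a_1^2b_1$, and $\Psi_q(a_1^2b_1)-\Psi_q(b_1)=4(1-\bar a_1)-2$. So $\beta_{q,b_1^*}(t_{a_1}^2)=(-1)^{q(a_1)}$, in agreement with \cite[Prop.~5.2]{sato}.

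In Section \ref{matrices} we assemble the functions $\Psi_q$ into monomial matrices $U_\gamma$, and show that every mapping class acts on these matrices by conjugation. Section \ref{signature} contains some linear algebra. In Section \ref{rochlin} we combine the two to compute the Rochlin invariant, and deduce Theorem \ref{A}.

\subsection*{Applications to the Birman--Craggs maps}
Let $w=t_{c_1}^{\epsilon_1}\cdots t_{c_n}^{\epsilon_n}$ be a word in twists about nonseparating curves, with $\epsilon_k=\pm1$. Orient the curves, and let $\sig(w)$ be the signature of the quadratic form
\begin{equation}\label{Qdef}
Q_w(y)=-\sum_k\epsilon_ky_k^2+\sum_{k<l}(c_k\cdot c_l)\,y_ky_l
\end{equation}
on the space of $y\in\R^n$ with $\sum y_kc_k=0$ in $H_1(\Sigma;\R)$. Represent $c_k$ by a positive embedded loop $\gamma_k\in\pi$, in the sense of Section \ref{overview}.

\begin{mainthm}\label{B}
Let $g\geq 1$, let $w$ represent $f\in\Mod_{g,1}$, let $q\in\Q$, and put $q_k=t_{c_{k+1}}\cdots t_{c_n}q$. Then
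\[
\rho_q(f)=\sig(w)+\sum_{k\,:\,q_k(c_k)=0}\bigl(\epsilon_k-\Psi_{q_k}(\gamma_k)\bigr)\pmod{16}
\]
depends only on $f$ and $q$. If $f$ fixes $q$, then $\rho_q(f)=R(f,q)$. For $g\geq3$, the restriction of $\rho_q$ to $\I_{g,1}$ is the homomorphism $8\mu_q$.
\end{mainthm}

The proofs that $\rho_q$ is well-defined, that it is a homomorphism on $\I_{g,1}$, and that it obeys Johnson's formula on bounding pairs use only curves on $\Sigma$, linear algebra, and Wajnryb's presentation. Manifolds of dimension three and four appear only when we compare $\rho_q$ with $R$. This is the two-dimensional description requested in \cite{lewis}.

The construction owes its shape to quantum topology. Wright \cite{wright} related the Reshetikhin--Turaev representation at $r=4$ to the Birman--Craggs maps, and Blanchet--Masbaum \cite{bm} refined such theories using spin structures. Our matrices were suggested by point-pushing in that theory; compare \cite{ks}. Obtaining a projective representation from an action on a matrix algebra is an idea found in Roberts \cite{roberts}. None of these results is used in the proofs. Signatures of relators were studied by Endo--Nagami \cite{en}, and the splitting of $\rho_q$ into a signature and a term coming from $\pi$ parallels Morita's formula for the Casson invariant on the Johnson kernel \cite{morita}. An analytic approach to Rochlin invariants of mapping tori is given in \cite{lmw}. Bianchi \cite{bianchi} presents the even spin mapping class group, and announces a proof of Rochlin's theorem based on that presentation.

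\subsection*{Meyer's cocycle and the limits of the formula}
The functions $\Psi_q$ factor through a finite $2$--group quotient $G$ of $\pi$, on which $\Mod_{g,1}$ acts. Theorem \ref{B} needs a factorisation, and one might hope for a formula like Theorem \ref{A} for $\mu_q$ itself. The next result shows that no such formula exists.

\begin{mainthm}\label{C}
Let $g\geq3$, let $\mathcal S\subset\Q$, and let $\mu=\sum_{q\in\mathcal S}\mu_q$.
\begin{enumerate}
\item If $|\mathcal S|$ is even, then $\mu(f)$ is determined by the action of $f$ on $G$.
\item If $|\mathcal S|$ is odd, then $\mu$ is nonzero on $N\cap\I_{g,1}$ for every finite index subgroup $N<\Mod_{g,1}$. It is also nonzero on every term of the Johnson filtration.
\end{enumerate}
\end{mainthm}

Part (2) is an application of a theorem of Deligne \cite{deligne}. It is closely related to Putman's results on the divisibility of the Hodge class \cite{putman}, and Nowak \cite{nowak} has used Deligne's theorem to show that quotients of the mapping class group by lower central series terms of the Torelli group fail to be residually finite. Hain \cite{hain} showed that the Casson invariant is nonzero on every term of the Johnson filtration, and Faes \cite{faes} showed that it takes the value $1$ on the fourth term. Theorem \ref{C} gives an odd value on every term. We prove it in Section \ref{meyer}, which ends with a closed formula for $\alpha_\iota$.

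\section{Overview of loops, spin structures and mapping tori}\label{overview}

Loops are multiplied from left to right, and mapping classes are composed as functions. We use the same symbol for a loop or curve and for its homology class. Twists are right-handed, so that $t_c(v)=v+(c\cdot v)c$ on homology.

\subsection*{Loops}
View $\Sigma$ as a disc with $2g$ bands, with $*$ on the boundary of the disc. Each generator $a_j$, $b_j$ is an embedded loop running over one band. The generators meet only at $*$, where their outgoing $(+)$ and incoming $(-)$ ends occur in the counterclockwise order
\[
a_1^+,\ b_1^+,\ a_1^-,\ b_1^-,\ \dots,\ a_g^+,\ b_g^+,\ a_g^-,\ b_g^- .
\]
An embedded loop based at $*$, and otherwise in the interior, is \textit{positive} if its outgoing end precedes its incoming end counterclockwise. Rounding its corner gives a simple closed curve, called its \textit{curve}. Every simple closed curve arises in this way: join it to $*$ by a thin band. By the change of coordinates principle \cite[\S1.3]{fm}, the positive loops with nonseparating curve form one orbit of $\Mod_{g,1}$. The loops
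\[
a_j,\qquad b_j,\qquad m_j=b_ja_{j+1},\qquad s_j=a_jb_j^{-1}a_j^{-1}b_j,\qquad s_1\cdots s_ha_{h+1}
\]
are positive. The curve of $s_j$ bounds the $j$th handle.

The curve of a positive loop $\gamma$ passes in front of $*$, from the incoming end of $\gamma$ to the outgoing end. Twisting about it multiplies a loop leaving $*$ across this segment by $\gamma$ on the left, and a loop returning across it by $\gamma^{-1}$ on the right. This gives
\begin{equation}\label{twists}
\begin{aligned}
t_{a_j}&: b_j\mapsto a_jb_j, \qquad\qquad t_{b_j}: a_j\mapsto a_jb_j^{-1},\\
t_{m_j}&: a_j\mapsto a_jm_j^{-1},\quad b_j\mapsto m_jb_jm_j^{-1},\quad a_{j+1}\mapsto m_ja_{j+1}m_j^{-1},\quad b_{j+1}\mapsto m_jb_{j+1},
\end{aligned}
\end{equation}
and the other generators are fixed. These twists generate $\Mod_{g,1}$, because the curves of $a_j$, $b_j$ and $t_{a_{j+1}}t_{b_{j+1}}(m_j)=b_j\,a_{j+1}b_{j+1}^{-1}a_{j+1}^{-1}$ are Lickorish's curves \cite[\S4.4]{fm}.

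\subsection*{Spin structures}
Following \cite{johnsonspin}, an element of $\Q$ is a map $q:H_1(\Sigma;\Z/2)\to\Z/2$ with $q(v+v')=q(v)+q(v')+v\cdot v'$. It is determined by its values on the generators, and these are arbitrary. Adding $a_j^*$ to $q$ changes only $\bar b_j$, and adding $b_j^*$ changes only $\bar a_j$. Mapping classes act by $fq=q\circ f^{-1}$, so
\begin{equation}\label{twistq}
t_c^{\pm1}q=q\ \text{ if } q(c)=1,\qquad t_c^{\pm1}q=q+c^*\ \text{ if } q(c)=0 .
\end{equation}

\subsection*{Mapping tori}
Cap $\Sigma$ with a disc $D$ to get $\widehat\Sigma$, and extend $f$ by the identity. Let $M_f=[0,1]\times\widehat\Sigma/(1,p)\sim(0,f(p))$, with the product orientation. If $fq=q$, there is a unique spin structure $\theta(q)$ on $M_f$ which restricts to $q$ on the fiber and whose restriction to $S^1\times D$ extends over $D^2\times D$. This is the structure used by Sato. The invariant $R(f,q)$ is the signature modulo $16$ of a compact spin $4$--manifold with spin boundary $(M_f,\theta(q))$.

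With these conventions a twist is realised by surgery with framing $-1$ relative to the fiber, and the signs agree with Sato's formula for $\beta_{q,x}(t_c^2)$. The diagrams in \cite{lewis} use the opposite sign.

\section{Loops and monomial matrices}\label{matrices}

In this section we attach a matrix to each element of $\pi$, and use these to attach a matrix to each nonseparating curve.

\subsection{The matrices of loops}
Let $\zeta=e^{2\pi i/16}$, and let $V$ be the complex vector space with basis $\{[q]:q\in\Q\}$. For a letter $\xi$, define $U_\xi[q]=\zeta^{u(\xi,q)}[q+\xi^*]$. By \eqref{udef} we have $u(\xi^{-1},q)=-u(\xi,q+\xi^*)$, so $U_{\xi^{-1}}=U_\xi^{-1}$. For a word $\gamma=\xi_1\cdots\xi_n$ put
\[
U_\gamma=\zeta^{-\sum_{k<l}\xi_k\cdot\xi_l}\,U_{\xi_1}\cdots U_{\xi_n}.
\]
Inserting $\xi\xi^{-1}$ changes neither factor, so $U_\gamma$ depends only on $\gamma\in\pi$. For all $\gamma,\delta\in\pi$,
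\begin{equation}\label{mult}
U_\gamma[q]=\zeta^{\Psi_q(\gamma)}[q+\gamma^*],\qquad U_\gamma U_\delta=\zeta^{\gamma\cdot\delta}\,U_{\gamma\delta}.
\end{equation}

\begin{lemma}\label{relations}
The following hold for all $q\in\Q$, with values of $q$ taken in $\{0,1\}$.
\begin{enumerate}
\item If $\gamma\in\{a_i,b_i\}$ and $\delta\in\{a_j,b_j\}$ with $i\neq j$, then $U_\gamma U_\delta[q]=(-1)^{q(\gamma)q(\delta)}U_\delta U_\gamma[q]$.
\item If $\gamma$ is $a_j$, $b_j$ or $m_j$, then $U_\gamma^2[q]=\zeta^{4q(\gamma)}[q]$.
\item If $(\gamma,\delta)$ is $(a_j,b_j)$, $(a_j,m_j)$ or $(m_j,b_{j+1})$, then
\[
U_\gamma U_\delta[q]=\zeta^2(-1)^{q(\gamma)(1+q(\delta))}\,U_\delta U_\gamma[q].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose $i<j$. Adding $\delta^*$ to $q$ does not change $u(\gamma,q)$. Adding $\gamma^*$ changes $\kappa_j$ by $q(\gamma)$ modulo $2$, so it changes $u(\delta,q)$ by $8q(\gamma)q(\delta)$.

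Now fix $j$ and drop it from the notation. The exponents of $\zeta$ in $U_a^2[q]$ and $U_b^2[q]$ are $4\bar a(1-\bar b)+4\bar a\bar b=4\bar a$ and $4\bar b$. The exponents in $U_aU_b[q]$ and $U_bU_a[q]$ are
\[
2\bar b+4(1-\bar a)(1-\bar b)+8\kappa(1+\bar b-\bar a)\quad\text{and}\quad 4\bar a(1-\bar b)+2(1-\bar b)+8\kappa(1+\bar a-\bar b).
\]
They differ by $2-8\bar a(1-\bar b)$ modulo $16$. This proves (2) and (3) for the generators.

For the remaining cases, write $a=a_j$, $b=b_j$, $a'=a_{j+1}$, $b'=b_{j+1}$ and $m=ba'$. Then $U_m=U_bU_{a'}$ and $q(m)\equiv\bar b+\bar a'$ modulo $2$. By (1), $U_m^2[q]=(-1)^{\bar b\bar a'}\zeta^{4\bar b+4\bar a'}[q]=\zeta^{4q(m)}[q]$. Next,
\begin{align*}
U_aU_bU_{a'}[q]&=\zeta^2(-1)^{\bar a(1+\bar b)}U_bU_aU_{a'}[q]=\zeta^2(-1)^{\bar a(1+\bar b+\bar a')}U_mU_a[q],\\
U_bU_{a'}U_{b'}[q]&=\zeta^2(-1)^{\bar a'(1+\bar b')}U_bU_{b'}U_{a'}[q]=\zeta^2(-1)^{(\bar a'+\bar b)(1+\bar b')}U_{b'}U_m[q].
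\end{align*}
In the last step, (1) is applied at $q+a'^*$, which takes the value $1+\bar b'$ on $b'$.
\end{proof}

\subsection{The matrices of Dehn twists}

\begin{defn}
An invertible matrix $T$ \textit{represents} $f\in\Mod_{g,1}$ if $T[q]\in\C\cdot[fq]$ for all $q\in\Q$, and $TU_\gamma T^{-1}=U_{f(\gamma)}$ for all $\gamma\in\pi$.
\end{defn}

By \eqref{mult}, and since $f$ preserves intersection numbers, it suffices to check the second condition on the generators of $\pi$. The definition is compatible with products and inverses. A matrix representing the identity is diagonal and commutes with the $U_\gamma$. These permute the coordinate lines transitively, so such a matrix is scalar. Hence a matrix representing $f$ is unique up to a scalar.

\begin{thm}\label{represent}
Every mapping class is represented by a matrix. If $c$ is a nonseparating curve, then $t_c$ is represented by a matrix $T_c$, depending only on $c$, such that
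\begin{equation}\label{Tc}
T_c^{\pm1}[q]=\begin{cases}[q] & \text{if } q(c)=1,\\ \zeta^{\mp1}U_\gamma[q] & \text{if } q(c)=0,\end{cases}
\end{equation}
for every positive loop $\gamma$ with curve $c$. If $T$ represents $f$, then $TT_cT^{-1}=T_{f(c)}$.
\end{thm}

\begin{proof}
First let $\gamma$ be one of $a_j,b_j,m_j$. For $i=0,1$, let $V^i$ be the span of the $[q]$ with $q(\gamma)=i$. The matrix $U_\gamma$ preserves both subspaces. By Lemma \ref{relations}(2), $U_\gamma^{-1}=U_\gamma$ on $V^0$, and $U_\gamma=\zeta^4U_\gamma^{-1}$ on $V^1$. Let $T$ be $\zeta^{-1}U_\gamma$ on $V^0$ and the identity on $V^1$. Then $T$ and its inverse satisfy \eqref{Tc}, and $T$ permutes the coordinate lines as in \eqref{twistq}.

Let $\delta$ be a generator. The matrix $U_\delta$ preserves $V^0$ and $V^1$ if $\gamma\cdot\delta=0$, and swaps them if $\gamma\cdot\delta=\pm1$. We check that $TU_\delta T^{-1}=U_{t_\gamma(\delta)}$ in the four cases that occur in \eqref{twists}.

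\textit{Case $t_\gamma(\delta)=\delta$.} Either $\delta=\gamma$, or $\delta$ lies in a handle that $\gamma$ does not enter. By Lemma \ref{relations}(1), $U_\gamma$ and $U_\delta$ commute on $V^0$. So $T$ commutes with $U_\delta$.

\textit{Case $t_\gamma(\delta)=\gamma\delta\gamma^{-1}$.} Here $\gamma=m_j$, and $\delta$ is $b_j$ or $a_{j+1}$. The matrices $U_\gamma$ and $U_\delta$ commute up to the sign $(-1)^{\bar b_j\bar a_{j+1}}$, which is $+1$ on $V^1$. So $TU_\delta T^{-1}=U_\gamma U_\delta U_\gamma^{-1}=U_{\gamma\delta\gamma^{-1}}$ on both $V^0$ and $V^1$.

\textit{Case $t_\gamma(\delta)=\gamma\delta$.} Here $\gamma\cdot\delta=1$, so $U_{\gamma\delta}=\zeta^{-1}U_\gamma U_\delta$. On $V^1$ we have $TU_\delta T^{-1}=\zeta^{-1}U_\gamma U_\delta$. On $V^0$ we have $TU_\delta T^{-1}=\zeta U_\delta U_\gamma$, and this equals $\zeta^{-1}U_\gamma U_\delta$ by Lemma \ref{relations}(3).

\textit{Case $t_\gamma(\delta)=\delta\gamma^{-1}$.} Here $\delta\cdot\gamma=1$, so $U_{\delta\gamma^{-1}}=\zeta U_\delta U_\gamma^{-1}$. On $V^0$ we have $TU_\delta T^{-1}=\zeta U_\delta U_\gamma^{-1}$. On $V^1$, Lemma \ref{relations}(3) for the pair $(\delta,\gamma)$ gives
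\[
TU_\delta T^{-1}=\zeta^{-1}U_\gamma U_\delta=\zeta^{-3}U_\delta U_\gamma=\zeta U_\delta U_\gamma^{-1}.
\]

The twists \eqref{twists} generate $\Mod_{g,1}$, so every mapping class is represented. Now let $\gamma$ be any positive loop with nonseparating curve $c$. Write $\gamma=f(a_1)$, and let $T$ represent $f$. Then $TT_{a_1}T^{-1}$ represents $t_c$ and satisfies \eqref{Tc}. Only one matrix representing $t_c$ fixes the vectors $[q]$ with $q(c)=1$. So this matrix is independent of $\gamma$, and the last assertion follows for the same reason.
\end{proof}

We need two calculations with these matrices. By the last assertion of Theorem \ref{represent} and the change of coordinates principle, each can be done on one model configuration.

\begin{lemma}\label{calculations}
\begin{enumerate}
\item Let $d_1,d_2,e$ bound a pair of pants, with $d_1,d_2$ linearly independent modulo $2$. If $q(d_1)=q(d_2)=0$, then $T_{d_1}T_{d_2}[q]=\zeta^{-1}T_e[q]$.
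\item Let $d,d'$ be disjoint nonseparating curves which together bound a subsurface $S$ of genus $h\geq1$. Suppose $q(d)=0$, and let $\Arf(q|_S)$ be the Arf invariant of the form induced on $H_1(S;\Z/2)/\langle d\rangle$. Then
\[
T_dT_{d'}^{-1}[q]=(-1)^{\Arf(q|_S)}[q],\qquad T_dT_{d'}[q]=\zeta^{-2}(-1)^{\Arf(q|_S)}[q].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the curves of $b_1$, $a_2$ and $m_1$. Then
\[
T_{d_1}T_{d_2}[q]=\zeta^{-2}U_{b_1}U_{a_2}[q]=\zeta^{-2}U_{m_1}[q]=\zeta^{-1}T_e[q].
\]

For (2), we first compute $\Psi_q(s_j)$, again dropping the index. Reading $ab^{-1}a^{-1}b$ from the right, the terms containing $\kappa$ cancel modulo $16$, and the first sum in \eqref{psidef} is
\[
2\bar b-4(1-\bar a)\bar b-2(1-\bar b)+4\bar a\bar b=8\bar a\bar b-2 .
\]
The second sum is $\sum_{k<l}\xi_k\cdot\xi_l=-2$. So $U_{s_j}[q]=(-1)^{\bar a_j\bar b_j}[q]$. Take $d$ and $d'$ to be the curves of $a_{h+1}$ and $s_1\cdots s_ha_{h+1}$. On the span of the $[q]$ with $q(d)=0$, we get $T_{d'}=U_{s_1}\cdots U_{s_h}T_d$ and $T_d^2=\zeta^{-2}$. Since $\Arf(q|_S)=\sum_{j\leq h}\bar a_j\bar b_j$ is unchanged by adding $d^*$ to $q$, both formulas follow.
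\end{proof}

\section{The signature of a word}\label{signature}

In this section we work out how $\sig(w)$ changes when a relator is inserted into $w$. We use the following standard fact: if $K$ is any subspace of a real quadratic space $W$, possibly degenerate, then
\begin{equation}\label{perp}
\Sign(W)=\Sign(K)+\Sign(K^\perp).
\end{equation}

Let $w=t_{c_1}^{\epsilon_1}\cdots t_{c_n}^{\epsilon_n}$ act on $H=H_1(\Sigma;\R)$ by $A$. Define $\phi_w:\R^n\to H$ by $\phi_w(y)=\sum y_kc_k$, and let $K_w=\ker\phi_w$. Regard \eqref{Qdef} as a form on all of $\R^n$, with symmetric bilinear form $B_w$. Thus $\sig(w)=\Sign(Q_w|_{K_w})$. Reversing the orientation of $c_k$ only changes the sign of the coordinate $y_k$. For $v\in H$, define $z(v)\in\R^n$ by the descending recursion
\[
z_k=\epsilon_k\,c_k\cdot\Bigl(v+\sum_{l>k}z_lc_l\Bigr).
\]

\begin{lemma}\label{trajectory}
We have $K_w^\perp=\{z(v):v\in H\}$, and
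\[
\phi_w(z(v))=Av-v,\qquad B_w(y,z(v))=-\tfrac12\,\phi_w(y)\cdot(Av+v),\qquad Q_w(z(v))=v\cdot Av .
\]
\end{lemma}

\begin{proof}
By descending induction, $v+\sum_{l\geq k}z_lc_l=t_{c_k}^{\epsilon_k}\cdots t_{c_n}^{\epsilon_n}(v)$, which gives the first formula. For any $y,z\in\R^n$,
\[
B_w(y,z)=\sum_ky_k\Bigl(-\epsilon_kz_k+c_k\cdot\sum_{l>k}z_lc_l\Bigr)-\tfrac12\,\phi_w(y)\cdot\phi_w(z).
\]
For $z=z(v)$ the $k$th bracket is $-c_k\cdot v$. This gives the other two formulas, and shows that $z(v)\in K_w^\perp$. Conversely, let $z\in K_w^\perp$. Then there is $v'\in H$ with $B_w(y,z)=\phi_w(y)\cdot v'$ for all $y$. Comparing coefficients of $y_k$ shows that $z=z(v)$ for $v=-v'-\frac12\phi_w(z)$.
\end{proof}

\begin{lemma}\label{insert}
\begin{enumerate}
\item Suppose the word $r$ acts trivially on $H$. Then $\sig(r)$ is the signature of the unrestricted form $Q_r$, and $\sig(wrw')=\sig(ww')+\sig(r)$ for all words $w,w'$.
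\item Replacing a subword $t_c^{\epsilon}t_d$ by $t_{d'}t_c^{\epsilon}$, where $d'=t_c^\epsilon(d)$, changes $Q_w$ and $\phi_w$ by a linear change of variables.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{trajectory}, $Q_r$ vanishes on $K_r^\perp$, so the first claim follows from \eqref{perp}. Write vectors for the word $wrw'$ as triples $(y',y,y'')$, and let $Z=\{(0,z(v),0):v\in H\}$, where $z(v)$ is formed using $r$. Since $\phi_r(z(v))=0$, we have $Z\subset K_{wrw'}$. The cross terms between $y$ and $(y',y'')$ depend on $y$ only through $\phi_r(y)$. So the pairing of $(y',y,y'')$ with $(0,z(v),0)$ is $-\phi_r(y)\cdot v$. Hence $Z$ is isotropic, and its orthogonal in $K_{wrw'}$ is cut out by $\phi_r(y)=0$. This is the orthogonal direct sum of $K_{ww'}$ and $K_r$. Now apply \eqref{perp}.

(2) Put $p=c\cdot d$, so that $d'=d+\epsilon pc$. Replace the two coordinates $(y_1,y_2)$ by $(y_1',y_2')=(y_2,\,y_1-\epsilon py_2)$. Then $y_1'd'+y_2'c=y_1c+y_2d$, so $\phi_w$ and the cross terms with the other letters are unchanged. Also $-y_1'^2-\epsilon y_2'^2-p\,y_1'y_2'=-\epsilon y_1^2-y_2^2+p\,y_1y_2$.
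\end{proof}

Let $F$ be the free group on the symbols $t_c$, with $c$ an isotopy class of nonseparating curves. Since $\sig(t_c^{\pm1}t_c^{\mp1})=0$, Lemma \ref{insert}(1) shows that $\sig$ is well-defined on $F$. It also shows that $\sig$ is a conjugation-invariant homomorphism on the subgroup of words acting trivially on $H$.

For $g\geq3$, the kernel of $F\to\Mod_{g,1}$ is normally generated by the following words.
\begin{enumerate}
\item[(i)] The words $t_c^\epsilon t_dt_c^{-\epsilon}t_{d'}^{-1}$, where $d'=t_c^\epsilon(d)$.
\item[(ii)] A lantern relator $t_{d_1}t_{d_2}t_{d_3}t_{d_4}(t_{e_1}t_{e_2}t_{e_3})^{-1}$, whose boundary curves $d_1,d_2,d_3$ are linearly independent modulo $2$.
\item[(iii)] A $3$--chain relator $(t_{c_1}t_{c_2}t_{c_3})^4t_d^{-1}t_{d'}^{-1}$, where $d$ and $d'$ are nonseparating and bound a neighbourhood of the chain $c_1,c_2,c_3$.
\end{enumerate}
Indeed, modulo (i) we have $wt_dw^{-1}=t_{w(d)}$ for every word $w$. The quotient is therefore generated by the Humphries twists, and these satisfy the disjointness and braid relations. The two remaining relations in Wajnryb's presentation \cite{wajnryb}, \cite[Thm.~5.3]{fm} are (ii) and (iii).

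The following values agree with those of \cite{en}; we include a direct calculation.

\begin{lemma}\label{values}
The relators \textup{(i)}, \textup{(ii)} and \textup{(iii)} have $\sig$ equal to $0$, $-1$ and $-6$ respectively.
\end{lemma}

\begin{proof}
By Lemma \ref{insert}(2), a relator (i) can be changed into a word which is trivial in $F$. For the other two we use the unrestricted form $Q_r$. In (ii) all algebraic intersection numbers vanish, so $Q_r$ is diagonal with signature $-4+3$.

In (iii), the last two letters contribute an orthogonal summand of signature $2$. The form on the first twelve coordinates depends only on intersection numbers. It therefore agrees with the form of $(t_at_bt_a)^4$, where $a,b$ meet once. Two moves as in Lemma \ref{insert}(2) turn $t_at_bt_a$ into $t_bt_at_b$, so we may use $(t_at_b)^6$ instead. Orient its twelve curves as $a,b,-a,-b,\dots$, with $a\cdot b=1$. The matrix of the form then has diagonal entries $-1$ and off-diagonal entries $\frac12\sin(|k-l|\pi/2)$. For each $\omega=e^{i\vartheta}$ with $\omega^{12}=-1$, the vector $(\omega^k)_k$ is an eigenvector, with eigenvalue
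\[
-1+\tfrac12(\omega-\omega^3+\omega^5-\omega^7+\omega^9-\omega^{11})=-1+\frac1{2\cos\vartheta}.
\]
This is positive for $\vartheta=\pm5\pi/12$ and negative for the other ten values. So $\sig(r)=-8+2$.
\end{proof}

\section{The Rochlin invariant and Sato's maps}\label{rochlin}

In this section we construct $\rho_q$ on the surface, compare it with the Rochlin invariant, and prove Theorem \ref{A}.

\subsection{A two-dimensional construction}

\begin{constr}\label{main}
Let $f\in\Mod_{g,1}$ and $q\in\Q$.
\begin{enumerate}
\item Write $f$ as a word $w=t_{c_1}^{\epsilon_1}\cdots t_{c_n}^{\epsilon_n}$ in nonseparating twists, and put $T_w=T_{c_1}^{\epsilon_1}\cdots T_{c_n}^{\epsilon_n}$.
\item Define $\Phi_q(w)\in\Z/16$ by $T_w[q]=\zeta^{\Phi_q(w)}[fq]$.
\item Put $\rho_q(f)=\sig(w)-\Phi_q(w)\in\Z/16$.
\end{enumerate}
\end{constr}

By \eqref{mult} and \eqref{Tc}, this is the expression in Theorem \ref{B}. If $w'$ fixes $q$, then
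\begin{equation}\label{additive}
\Phi_q(ww')=\Phi_q(w)+\Phi_q(w').
\end{equation}

\begin{thm}\label{welldefined}
The value $\rho_q(f)$ does not depend on the word $w$.
\end{thm}

\begin{proof}
Adding handles to $\Sigma$ and extending $q$ changes neither $\sig(w)$ nor $\Phi_q(w)$, so assume $g\geq3$. If $r\in F$ is trivial in $\Mod_{g,1}$, then $T_r$ represents the identity, and so is a scalar. By Lemma \ref{insert}(1), it suffices to prove that $T_r=\zeta^{\sig(r)}$. Both sides are conjugation-invariant homomorphisms on the kernel of $F\to\Mod_{g,1}$, so we need only check the relators (i)--(iii). Since $T_r$ is scalar, we may evaluate it on any one basis vector.

For (i), we have $T_r=1$ by Theorem \ref{represent}.

For (ii), consider the forms $q$ with $q(d_1)=q(d_2)=0$ and $q(d_3)=1$. Let $e$ be the interior curve bounding a pair of pants with $d_1$ and $d_2$. Then $q(e)=0$, while $q=1$ on $d_4$ and on the other two interior curves. The seven classes are pairwise orthogonal, so all seven matrices preserve the span of these $[q]$. On this span, the two sides of the lantern relation act as $T_{d_1}T_{d_2}$ and $T_e$. So $T_r=\zeta^{-1}$ by Lemma \ref{calculations}(1).

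For (iii), choose $q$ with $q(c_1)=q(c_2)=q(c_3)=1$. Then the $T_{c_i}$ fix $[q]$. Also $q(d)=q(c_1+c_3)=0$, and the neighbourhood $S$ of the chain has $\Arf(q|_S)=q(c_1)q(c_2)=1$. By Lemma \ref{calculations}(2), $T_{d'}T_d[q]=-\zeta^{-2}[q]=\zeta^6[q]$. So $T_r=\zeta^{-6}$.

These three scalars match Lemma \ref{values}.
\end{proof}

\begin{corollary}\label{difference}
For all $f\in\Mod_{g,1}$, $q\in\Q$ and $\gamma\in\pi$,
\[
\rho_q(f)-\rho_{q+\gamma^*}(f)=\Psi_{fq}(f(\gamma))-\Psi_q(\gamma).
\]
This is a homomorphism on the subgroup fixing both $q$ and $q+\gamma^*$.
\end{corollary}

\begin{proof}
Apply $T_wU_\gamma=U_{f(\gamma)}T_w$ to $[q]$ to get $\Psi_q(\gamma)+\Phi_{q+\gamma^*}(w)=\Phi_q(w)+\Psi_{fq}(f(\gamma))$. The term $\sig(w)$ cancels in the difference, which is therefore additive by \eqref{additive}.
\end{proof}

\subsection{Comparison with the Rochlin invariant}

\begin{thm}\label{compare}
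If $f\in\Mod_{g,1}$ fixes $q$, then $\rho_q(f)=R(f,q)$.
\end{thm}

\begin{proof}
We first reduce to $g\geq3$. Attach a $2$--handle to $M_f$ along $S^1\times D$ with the product framing. This gives a spin cobordism from $(M_f,\theta(q))$ to the open book with page $\Sigma$ and monodromy $f$. It has signature zero, since the attaching circle has infinite order in homology. Adding a handle to $\Sigma$, on which $f$ is the identity, adds two connected summands $S^1\times S^2$ to the open book. Both spin structures on $S^1\times S^2$ have Rochlin invariant zero. So $R(f,q)$, like $\rho_q(f)$, is unchanged by adding handles.

For a word $w$, attach $2$--handles to $\widehat\Sigma\times D^2$ along the curves $c_k$, placed in parallel fibers of the boundary with $c_1$ on top. Give $c_k$ the framing $-\epsilon_k$ relative to its fiber. The result is the achiral Lefschetz fibration $X_w$, with $\partial X_w=M_f$ \cite[Ch.~8]{gs}. Embed $\Sigma\times[0,1]$ in $S^3$, preserving orientation. Write $v^+$ for the upward pushoff of $v$, and put $\ell(v)=\lk(v^+,v)$. Since $\lk(v_1^+,v_2)-\lk(v_2^+,v_1)=v_1\cdot v_2$, the linking matrix of the framed attaching link has quadratic form
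\begin{equation}\label{linking}
\Lambda_w(y)=Q_w(y)+\ell(\phi_w(y)).
\end{equation}
The fiber lies in the radical of $H_2(X_w;\R)$. The quotient by it is $K_w$, with intersection form $\Lambda_w|_{K_w}=Q_w|_{K_w}$. Hence $\Sign(X_w)=\sig(w)$.

Let $w,w'$ represent $f,f'$. Then $X_{ww'}$ is the union of $X_w$, $X_{w'}$ and a $\widehat\Sigma$--bundle $E$ over a planar pair of pants $P$. By Novikov additivity,
\begin{equation}\label{novikov}
\sig(ww')=\sig(w)+\sig(w')+\Sign(E).
\end{equation}
Suppose that $f$ and $f'$ fix $q$. Lift them to automorphisms of the spin bundle of $q$ which are the identity over $D$. This gives a spin structure on the vertical tangent bundle of $E$. Together with the spin structure that $P$ inherits from the plane, it gives a spin structure on $E$ restricting to $\theta(q)$ on all three boundary components; compare \cite[Lem.~2.2]{sato}. Therefore $R(ff',q)=R(f,q)+R(f',q)+\Sign(E)$. By \eqref{additive} and \eqref{novikov}, $R(\,\cdot\,,q)-\rho_q$ is a homomorphism on the stabiliser of $q$.

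The group $\Mod_{g,1}[2]$ is generated by squares of nonseparating twists \cite[Prop.~2.1]{humphries}. For $g\geq3$, the orthogonal group of $q$ is generated by the transvections along classes $v$ with $q(v)=1$ \cite{dieudonne}. So the stabiliser of $q$ is generated by the $t_c$ with $q(c)=1$ and the $t_c^2$ with $q(c)=0$, where $c$ is nonseparating. We check these two cases.

A spin structure $q$ on $\widehat\Sigma\times D^2$ extends over the handle attached along $c$ if and only if $q(c)=1$ \cite{stipsicz}. So if $w=t_c$ and $q(c)=1$, then $X_w$ is a spin manifold bounding $\theta(q)$, and $R(t_c,q)=\sig(w)=\rho_q(t_c)$.

Let $w=t_c^2$ with $q(c)=0$. Then $\sig(w)=-1$ and $T_w[q]=\zeta^{-2}[q]$, so $\rho_q(t_c^2)=1$. The group $H_2(X_w;\Z/2)$ has a basis consisting of the fiber and an embedded sphere $Y$ of square $-2$, made from the two cores and an annulus. The obstruction to extending $\theta(q)$ over $X_w$ is dual to a class in this group, and that class is nonzero because $q(c)=0$. The obstruction vanishes on the section $\{p\}\times D^2$, $p\in D$, which meets the fiber once and misses $Y$. So the class is $[Y]$. Glue a spin $4$--manifold bounding $\theta(q)$ to $X_w$. In the resulting closed manifold, $Y$ is a characteristic sphere, so its square is congruent to the signature modulo $16$ \cite{km}. This gives $R(t_c^2,q)=\Sign(X_w)-Y\cdot Y=1$.
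\end{proof}

\subsection{Sato's homomorphisms}

\begin{proof}[Proof of Theorem \ref{A}]
Combine Corollary \ref{difference} with Theorem \ref{compare}. Every class $x$ has the form $\gamma^*$, and $\Mod_{g,1}[2]$ fixes every element of $\Q$.
\end{proof}

The matrices $U_\gamma$ and the scalar $\zeta$ generate a finite $2$--group $\mathcal U$, since their nonzero entries are powers of $\zeta$ and they permute the coordinate lines by translations of $\Q$. Make $\mathcal U\times H_1(\Sigma;\Z/16)$ into a group by $(U,v)(U',v')=(\zeta^{-v\cdot v'}UU',v+v')$. By \eqref{mult}, the map $\gamma\mapsto(U_\gamma,\gamma)$ is a homomorphism from $\pi$ to this group. Let $G$ be its image. The kernel is invariant under $\Mod_{g,1}$ by Theorem \ref{represent}, so $\Mod_{g,1}$ acts on $G$. Each $\Psi_q$ is a function on $G$.

\begin{corollary}\label{commutator}
Sato's maps depend only on the action of $\Mod_{g,1}[2]$ on the finite $2$--group $G$. For $g\geq3$, a class $f\in\Mod_{g,1}$ lies in the commutator subgroup of $\Mod_{g,1}[2]$ if and only if $U_{f(a_j)}=U_{a_j}$ and $U_{f(b_j)}=U_{b_j}$ for all $j$.
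\end{corollary}

\begin{proof}
The first claim is immediate from Theorem \ref{A}. The $2g$ equations hold if and only if a matrix representing $f$ is scalar. This happens if and only if $f\in\Mod_{g,1}[2]$ and $\rho_q(f)$ is independent of $q$, that is, $f$ lies in the kernel of all of Sato's maps. By \cite{sato}, that kernel is the commutator subgroup.
\end{proof}

\section{The Birman--Craggs maps}\label{bcsection}

In this section we identify $\rho_q$ on the Torelli group, without using Theorem \ref{compare}. Recall that $\I_{g,1}$ is generated by bounding pair maps when $g\geq3$ \cite{johnsonbp}. For a bounding pair $d,d'$ with subsurface $S$, Johnson's formula \cite{bcj} is
\begin{equation}\label{johnson}
\mu_q(t_dt_{d'}^{-1})=\begin{cases}0&\text{if } q(d)=1,\\ \Arf(q|_S)&\text{if } q(d)=0.\end{cases}
\end{equation}

\begin{thm}\label{bcthm}
Let $g\geq3$. The restriction of $\rho_q$ to $\I_{g,1}$ is a homomorphism with values in $\{0,8\}$, and $\rho_q/8$ satisfies \eqref{johnson}. Hence $\rho_q=8\mu_q$ on $\I_{g,1}$.
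\end{thm}

\begin{proof}
On words representing elements of $\I_{g,1}$, the function $\sig$ is additive by Lemma \ref{insert}(1), and $\Phi_q$ is additive by \eqref{additive}. For $w=t_dt_{d'}^{-1}$, the form $Q_w$ is $-y_1^2+y_2^2$, so $\sig(w)=0$. If $q(d)=1$, then $T_w[q]=[q]$. If $q(d)=0$, then $\Phi_q(w)=8\Arf(q|_S)$ by Lemma \ref{calculations}(2).
\end{proof}

Theorems \ref{welldefined}, \ref{compare} and \ref{bcthm} together prove Theorem \ref{B}. Adding Corollary \ref{difference}, we get a relation between the two families of maps which holds for every pair of spin structures, whatever their Arf invariants.

\begin{corollary}\label{bcdiff}
Let $g\geq3$. For all $f\in\I_{g,1}$, $q\in\Q$ and $\gamma\in\pi$,
\[
8\bigl(\mu_q(f)+\mu_{q+\gamma^*}(f)\bigr)=2\beta_{q,\gamma^*}(f)=\Psi_q(f(\gamma))-\Psi_q(\gamma)\pmod{16}.
\]
\end{corollary}

\section{Consequences for Meyer's cocycle}\label{meyer}

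Up to a sign convention, the term $\Sign(E)$ in \eqref{novikov} is Meyer's cocycle $\tau_g(f,f')$, which factors through $\Sp_{2g}(\Z)$ \cite{meyer}. So for $f,f'$ fixing $q$,
\begin{equation}\label{coboundary}
\rho_q(ff')=\rho_q(f)+\rho_q(f')\pm\tau_g(f,f')\pmod{16}.
\end{equation}

\subsection{Finite quotients}
Let $1\to\Z\to\widetilde\Sp\to\Sp_{2g}(\Z)\to1$ be the central extension obtained from the universal cover of $\Sp_{2g}(\R)$, and let $\lambda\in H^2(\Sp_{2g}(\Z);\Z)$ be its class. We use the following results, for $g\geq3$.
\begin{enumerate}
\item[(a)] The class of $\tau_g$ is $\pm4\lambda$ \cite{meyer,turaev}.
\item[(b)] Every finite index subgroup of $\widetilde\Sp$ contains the subgroup $2\Z$ of the central $\Z$ \cite{deligne}.
\item[(c)] Every soluble subgroup of $\mathrm{GL}_m(\Z)$ is closed in the congruence topology \cite[Ch.~4]{segal}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{C}]
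For (1), group the elements of $\mathcal S$ in pairs and apply Corollary \ref{bcdiff}.

For (2), suppose that $\mu$ vanishes on $N\cap\I_{g,1}$, where $N$ has finite index. Shrinking $N$, we may assume that it acts trivially on $G$ and lies in $\Mod_{g,1}[2]$. Fix $q\in\Q$. By Corollary \ref{bcdiff} and since $|\mathcal S|$ is odd, $\mu=\mu_q$ on $N\cap\I_{g,1}$. So $\rho_q$ vanishes there. Since $\rho_q(fk)=\rho_q(f)+\rho_q(k)$ for $k\in\I_{g,1}$, the function $\rho_q|_N$ descends to the image $\Gamma$ of $N$ in $\Sp_{2g}(\Z)$.

By \eqref{coboundary} and (a), the class $4\lambda|_\Gamma$ vanishes modulo $16$. So $4(\lambda|_\Gamma-4\nu)=0$ for some $\nu\in H^2(\Gamma;\Z)$. A class in $H^2(\Gamma;\Z)$ killed by $4$ is the Bockstein of a homomorphism $\Gamma\to\Z/4$, and so vanishes on the kernel $\Gamma'$ of that homomorphism. Hence $\lambda|_{\Gamma'}$ is divisible by $4$. The preimage of $\Gamma'$ in $\widetilde\Sp$ therefore has a homomorphism to $\Z/4$ which is reduction modulo $4$ on the central $\Z$. Its kernel has finite index in $\widetilde\Sp$ and does not contain $2\Z$, contradicting (b).

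Finally, let $\I(k)$ be the kernel of the action of $\Mod_{g,1}$ on the $k$--step nilpotent quotient of $\pi$, and suppose that $\mu$ vanishes on $\I(k)$. Let $J\subset\Z\pi$ be the augmentation ideal. The action on $\Z\pi/J^{k+1}$ gives a representation $\Mod_{g,1}\to\mathrm{GL}_m(\Z)$. Its kernel is $\I(k)$, by Magnus's theorem on the dimension subgroups of a free group, and the image of $\I_{g,1}$ is unipotent. The image of $\ker\mu$ has finite index in this unipotent group and is closed by (c), so it is relatively open. Thus, for some $L\geq1$, the map $\mu$ vanishes on all elements of $\I_{g,1}$ whose matrix is the identity modulo $L$. This contradicts what we have just proved.
\end{proof}

\subsection{A closed formula for $\alpha_\iota$}
Let $\iota:\widehat\Sigma\to S^3$ be the standard Heegaard embedding, let $\ell(v)=\lk(v^+,v)$ be its Seifert self-linking form, and let $\eta\in\Q$ be the reduction of $\ell$ modulo $2$. For $f\in\Mod_{g,1}[2]$, regluing $S^3$ along $\iota$ by $f$ gives a $\Z/2$--homology sphere, whose Rochlin invariant is denoted $\mu_\iota(f)\in\Z/16$. This manifold is obtained by surgery on the framed link with linking form \eqref{linking}.

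Lewis obtains $M_f$ by adding a further framed link $L$. The linking matrix of $L$ is zero, and the linking numbers of its components with a class $y\in\R^n$ all vanish exactly when $\phi_w(y)=0$. He defines $\alpha_\iota(f)$ to be the signature of the cobordism given by attaching $2$--handles along $L$, and shows that $R(f,\eta)=\alpha_\iota(f)+\mu_\iota(f)$ \cite[Cor.~4]{lewis}. With the orientation conventions of Section \ref{overview}, we have the following.

\begin{thm}\label{alpha}
Let $f\in\Mod_{g,1}[2]$ act on $H_1(\Sigma;\R)$ by $A$, and define a quadratic form on $H_1(\Sigma;\R)$ by
\[
P_A(v)=v\cdot Av+\ell(Av-v).
\]
Then $\alpha_\iota(f)=-\Sign(P_A)$. Consequently, $\mu_\iota(f)=\rho_\eta(f)+\Sign(P_A)\pmod{16}$.
\end{thm}

\begin{proof}
Apply \eqref{perp} to the isotropic subspace spanned by $L$. This shows that the linking matrix of the whole link has signature $\Sign(\Lambda_w|_{K_w})$. By Novikov additivity,
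\[
\alpha_\iota(f)=\Sign(\Lambda_w|_{K_w})-\Sign(\Lambda_w).
\]
By \eqref{linking}, the subspace $K_w$ has the same orthogonal for $\Lambda_w$ as for $Q_w$. So \eqref{perp} gives $\alpha_\iota(f)=-\Sign(\Lambda_w|_{K_w^\perp})$. By Lemma \ref{trajectory}, $v\mapsto z(v)$ is a linear surjection onto $K_w^\perp$, and $\Lambda_w(z(v))=P_A(v)$. The last claim follows from Theorem \ref{compare}.
\end{proof}

\end{document}
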